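\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\def\SS{{\mathbb S}}\def\OP{\mathbb{OP}^2}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\cO{\mathcal{O}}\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\Perf{\operatorname{Perf}}\def\Sing{\operatorname{Sing}}
\def\rHom{\mathcal{H}om_\pi}

\begin{document}

\title[Manifolds of Calabi-Yau type and their duals]{Fano manifolds of Calabi-Yau type\\ and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

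\begin{abstract}
Iliev and Manivel found four families of linear sections of homogeneous
spaces with the middle Hodge numbers of a cubic sevenfold, a double quartic
fivefold, a quintic threefold and a double octic threefold. For every smooth
member of these families, we lift this coincidence to an isomorphism of integral
Hodge structures and to an equivalence of Calabi-Yau categories. The main case
is that of the double octic and the spinor variety $\SS_{14}$. We also
construct a manifold of Calabi-Yau type with obstructed deformations.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold has no holomorphic volume form, but its middle cohomology can
have the same shape as that of a Calabi-Yau threefold. Such manifolds were
proposed as mirrors of rigid Calabi-Yau threefolds. Following Iliev and Manivel
\cite{im}, a projective manifold $X$ of dimension $2n+1$ is {\it of Calabi-Yau type} if:
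\begin{enumerate}
\item $h^{n+2,n-1}(X)=1$, and $h^{p,2n+1-p}(X)=0$ for $p>n+2$;
\item contraction with a generator of $H^{n+2,n-1}(X)$ is an isomorphism from
$H^1(X,TX)$ to $H^{n+1,n}(X)$;
\item $h^{k,0}(X)=0$ for $1\le k\le 2n$.
\end{enumerate}
When the deformations of $X$ are unobstructed, their intermediate Jacobians
form an integrable system \cite[Theorem 2.2]{im}.

The central examples of \cite{im} are linear sections $X$ of the Cayley plane
$\OP$, of the Grassmannian $G(2,10)$ and of the spinor varieties $\SS_{12}$ and
$\SS_{14}$. Projective duality attaches to $X$ a hypersurface or a double cover
$X^*$. By \cite[Theorem 4.4]{im}, a generic $X$ has the same non-zero middle Hodge
numbers as $X^*$. Iliev and Manivel predicted that the two varieties also share
their intermediate Jacobian, their integrable system, and a three-dimensional
Calabi-Yau category \cite[\S 4.4, \S 4.5]{im}.

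Our main result, Theorem \ref{main}, proves these predictions for all four
families and for every smooth $X$. For example, if $X$ is a smooth linear section
of $\SS_{14}$ of codimension four, then $X^*$ is a smooth double octic threefold, and
$$H^{17}(X,\ZZ)\simeq H^3(X^*,\ZZ)(-7),\qquad
D^b(X)=\langle D^b(X^*),E_1,\ldots,E_{40}\rangle$$
for some exceptional vector bundles $E_i$. On the way we show that the homological
projective dual of $\SS_{14}$ is a categorical resolution of the double cover of
$\PP^{63}$ branched over the invariant octic (Theorem \ref{hpd}).

The closest earlier result concerns $G(2,10)$: Segal and Thomas \cite{st} embedded
$D^b(X^*)$ into $D^b(X)$ for $X$ generic, without determining the orthogonal;
see also \cite{rs}. The homological dual of $\OP$ is the subject of a conjecture of
Belmans, Kuznetsov and Smirnov \cite{bks}, who treated its smooth hyperplane
sections. For $\SS_{12}$ a Lefschetz decomposition was found by Benedetti, Faenzi
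and Smirnov \cite{bfs}. The double covers were studied in \cite{abuaf,am} through
matrix factorizations.

Our argument is the same in the four cases, once a Lefschetz decomposition
is available; for $\SS_{14}$ we construct one in the Appendix. Doing a computation
of \cite{bks} in families, we obtain an object whose endomorphisms turn out to be
the functions on the dual hypersurface, or on its double cover. The difficulty is
to prove that this object generates. We deduce this from the Hodge numbers of a
Lefschetz pencil (Lemma \ref{tech}), using that the dual has degree smaller than
the index.

We then answer two questions from \cite[\S 2]{im}. Being of Calabi-Yau type is not
invariant under deformations, even among Fano manifolds (Proposition \ref{jump}).
Moreover a manifold of Calabi-Yau type can be obstructed, and the integrable
system may then fail to exist (Theorem \ref{obs}). So the hypothesis in
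\cite[Theorem 2.2]{im} cannot be removed.

We do not decide here whether the general section of $\SS_{14}$ satisfies
condition (2). The comparison of Hodge structures and of categories does not
require it.

\section{The special series and its first properties}

\subsection{The main statement}

We work over $\CC$. Functors are derived, and categories carry their usual
enhancements. The subcategory {\it generated} by some objects is the smallest
thick subcategory containing them.

Let $\Sigma\subset\PP V$ be one of the varieties in the table below, and $G$ the
simple group acting on it. Let $r$ be its index and $d$ the degree of the dual
hypersurface $\Sigma^\vee\subset\PP:=\PP V^\vee$. We put $s=r-d$. If $\dim\Sigma$ is even
we let $e=d$ and $Y=\Sigma^\vee$. If $\dim\Sigma$ is odd we let $e=d/2$, and $Y$ is
the double cover of $\PP$ branched over $\Sigma^\vee$. For a subspace
$L\subset V^\vee$ of dimension $s$ we consider
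$$X=\Sigma\cap\PP L^\perp,\qquad X^*=Y\times_\PP\PP L.$$
We call $X$ a {\it smooth section} if the intersection is transverse. Then $X$ is a
Fano manifold of dimension $2d+1$ and index $d$.
$$\begin{array}{cccccccccl}
\Sigma & \dim\Sigma & \dim V & r & d & s & e & b & m & X^*\\
\OP & 16 & 27 & 12 & 3 & 9 & 3 & 2 & 84 & \text{cubic sevenfold}\\
\SS_{12} & 15 & 32 & 10 & 4 & 6 & 2 & 3 & 90 & \text{double quartic fivefold}\\
G(2,10) & 16 & 45 & 10 & 5 & 5 & 5 & 4 & 101 & \text{quintic threefold}\\
\SS_{14} & 21 & 64 & 12 & 8 & 4 & 4 & 5 & 149 & \text{double octic threefold}
\end{array}$$
When $X^*$ is smooth, it is of Calabi-Yau type with $m$ moduli, and
$\omega_{X^*}=\cO(e-s)$. The category
$$\cA_{X^*}=\langle\cO,\ldots,\cO(s-e-1)\rangle^\perp\subset D^b(X^*)$$
is then Calabi-Yau of dimension three \cite{kcy}. For the two threefolds it
is the whole derived category.

\begin{theo}\label{main}
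Let $X$ be any smooth section. Then $X^*$ is smooth, and:
\begin{enumerate}
\item There is a semiorthogonal decomposition
$$D^b(X)=\langle\cA_X,\cB(1),\ldots,\cB(d)\rangle,\qquad \cA_X\simeq\cA_{X^*},$$
where $\cB$ is generated by an exceptional collection of $b$ vector bundles.
\item The integral Hodge structures of $X$ and $X^*$ in middle degree are isomorphic
up to a Tate twist. The isomorphism respects the intersection forms up to sign,
and is flat when $L$ varies. In particular $J(X)\simeq J(X^*)$.
\item If $X$ is of Calabi-Yau type, the integrable systems of $X$ and $X^*$ are
isomorphic.
\end{enumerate}
\end{theo}

\subsection{The dual hypersurface}

We recall from \cite[\S 4.2]{im} that $\PP\setminus\Sigma^\vee$ is a $G$-orbit, and
that $\Sing\Sigma^\vee$ has codimension at least $s+1$ in $\PP$. Let
$U=\PP\setminus\Sing\Sigma^\vee$. For $h\in\PP$, let $H_h\subset\Sigma$ be the
hyperplane section. If $h$ is a smooth point of $\Sigma^\vee$, then $H_h$ has a single
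singular point, which is a node and defines the tangent hyperplane to
$\Sigma^\vee$ at $h$ \cite[Chapter 1]{gkz}.

\begin{lemm}\label{orbits}
The group $G$ has two orbits in $U$. If $X$ is a smooth section, then $\PP L$ is
contained in $U$ and transverse to $\Sigma^\vee$. Hence $X^*$ is smooth.
\end{lemm}

\proof The smooth points of the Cartan cubic and of the Pfaffian are the matrices
of rank two and eight respectively, and they form one orbit. Let $\Sigma=\SS_{2n}$ with
$n=6,7$, and let $h$ be a smooth point of $\Sigma^\vee$. Move the node of $H_h$ to the
origin of the big cell $\{\exp(v),\ v\in\wedge^2\CC^n\}$. Then $h=h_4+h_6$ with
$h_i\in\wedge^i(\CC^n)^\vee$, and the quadratic form $\langle h_4,v\wedge v\rangle$
is non-degenerate. Its discriminant is a non-constant semi-invariant of $GL_n$.
This group has an open orbit on four-forms whose complement is an irreducible
hypersurface, so $h_4$ lies in the open orbit. The stabilizer of the origin
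allows us to add $u\wedge h_4$ to $h_6$, for any two-form $u$. The map
$u\mapsto u\wedge h_4$ is onto: for $n=6$ because $h_4\ne0$, and for $n=7$ because $h_4$ is
not divisible by a linear form. So we can arrange that $h_6=0$, which proves the first claim.

Let $q:I\ra\Sigma^\vee$ be the birational projection from the conormal variety, which
is smooth. The fiber $q^{-1}(h)$ is $\Sing H_h$. Since $s\ge4$, the hypersurface
$\Sigma^\vee$ is smooth in codimension three, hence locally factorial by Grothendieck's
theorem. The exceptional locus of $q$ is therefore of pure codimension one, and
its image is $\Sing\Sigma^\vee$. For $h\in\Sing\Sigma^\vee$ we get
$$\dim\Sing H_h\ge(\dim\PP-2)-(\dim\PP-s-1)=s-1.$$
If $h\in\PP L$, then $X$ is cut out in $H_h$ by $s-1$ hyperplanes and does not meet
$\Sing H_h$. Hence $h\in U$. Finally, if $\PP L$ were tangent to $\Sigma^\vee$ at $h$,
the node of $H_h$ would lie on $X$. \qed

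\medskip
We will also need the class formula. Consider a Lefschetz pencil on a projective manifold
$W$ of dimension $n$, with smooth member $H$ and base locus $Z$. Counting Euler
characteristics, one finds that the number of singular members is
\begin{equation}\label{class}
(b_n(W)-b_{n-2}(W))+2b_{van}(H)+b_{van}(Z),
\end{equation}
where $b_{van}$ is the rank of the vanishing cohomology. The three terms are non-negative.

\subsection{Lefschetz decompositions}

For a subcategory $\cB\subset D^b(\Sigma)$, let $\cB_{[i,j]}$ be generated by
$\cB(i),\ldots,\cB(j)$. Suppose that $\cB$ is admissible and that $\cB,\ldots,\cB(r-1)$
are semiorthogonal. The {\it residual category} is $\cR=\cB_{[0,r-1]}^\perp$. Let
$\tau$ be the twist by $\cO(1)$ followed by the left mutation through $\cB$. By
\cite[Theorem 2.8]{ks}, $\tau$ is an autoequivalence of $\cR$, and the Serre functor of
$\cR$ is $\tau^{-r}[\dim\Sigma]$. For $i>0$ and $E\in\cR$, the objects $\tau^iE$ and $E(i)$ are
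isomorphic modulo $\cB_{[0,i-1]}$.

\begin{prop}\label{lef}
There are subcategories $\cB$ and $\cB^+=\langle R,\cB\rangle$, generated by homogeneous
bundles, such that
\begin{equation}\label{dec}
D^b(\Sigma)=\langle\cB^+,\ldots,\cB^+(e-1),\cB(e),\ldots,\cB(r-1)\rangle.
\end{equation}
Here $R$ is exceptional and $\cB$ has a full exceptional collection of $b$ vector
bundles. Moreover $\Ext^\bullet(\tau^iR,\tau^jR)=0$ unless $e$ divides $i-j$, and
$\tau^eR\simeq R[a]$, where $a=2e-2$ if $\dim\Sigma$ is even and $a=2e-1$ if it is odd.
\end{prop}

\proof For $\OP$, $\SS_{12}$ and $G(2,10)$, the decomposition (\ref{dec}) is proved in
\cite{fm}, \cite{bfs} and \cite{kiso}. Its residual category is generated by $e$
completely orthogonal exceptional objects, by \cite{bks}, \cite{bfs} and
\cite[Theorem 9.5]{cmkmps} respectively. These objects are permuted by $\tau$ up to shifts. Since
(\ref{dec}) gives $\cR=\langle R,\tau R,\ldots,\tau^{e-1}R\rangle$, we get
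$\tau^eR\simeq R[a]$ for some $a$. For $\SS_{14}$, we prove (\ref{dec}) and this
periodicity in the Appendix.

In all cases $\Ext^\bullet(\tau^iR,R)=0$ for $0<i<e$, hence by periodicity whenever $e$ does
not divide $i$. So the Serre functor of $\cR$ fixes $R$, that is,
$\tau^rR\simeq R[\dim\Sigma]$. Thus $a=e\dim\Sigma/r$, which equals $4,3,8,7$ in the four cases. \qed

\section{The homological dual}

Write $\cB_i=\cB^+$ for $0\le i<e$ and $\cB_i=\cB$ for $e\le i<r$. Let
$\cH\subset\Sigma\times\PP$ be the universal hyperplane section, with its flat projection
$\pi:\cH\ra\PP$. For $T\ra\PP$, let $\iota:\cH_T\ra\Sigma\times T$ be the inclusion. There are
semiorthogonal decompositions, compatible with base change,
\begin{equation}\label{defC}
\Perf(\cH_T)=\langle\cC_T,\cB_1(1)\boxtimes\Perf(T),\ldots,\cB_{r-1}(r-1)\boxtimes\Perf(T)\rangle,
\end{equation}
where $\cC_T$ consists of the objects $E$ with $\iota_*E\in\cB^+\boxtimes\Perf(T)$
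\cite{khpd,perry}. The category $\cC=\cC_\PP$ is the {\it homological projective dual} of
$\Sigma$. Let $\gamma:D^b(\Sigma)\ra\cC$ be the pull-back followed by the projection to $\cC$.
We omit pull-backs from the notation, and write $\rHom$ for $\pi_*\mathcal{H}om$.

\subsection{A special object}

Let $P=\gamma(R(e))$, and let $\cE=\rHom(P,P)$ be its algebra of relative endomorphisms.

\begin{lemm}\label{end}
The unit of $\cE$ fits into an exact triangle
$$\cO_\PP\lra\cE\lra\cO_\PP(-e)[2e-1-a].$$
\end{lemm}

\proof For $i\in\ZZ$ let $R_i=(\tau^{i-1}R)(1)$. Then $R_i\in\cB_{[1,r]}^\perp$ and
$R_{i+e}\simeq R_i[a]$. For $i\ge1$ we have $R_i\simeq R(i)$ modulo $\cB_{[1,i-1]}$. Hence
$P=\gamma(R_e)$, and $\cC$ is the right orthogonal, relative to $\PP$, of $\cB_{[1,r-1]}$ and
$R_1,\ldots,R_{e-1}$.

For $E,E'\in D^b(\Sigma)$, the equation of $\cH$ gives a triangle
$$\Ext^\bullet(E(1),E')\otimes\cO_\PP(-1)\lra\Ext^\bullet(E,E')\otimes\cO_\PP\lra\rHom(E,E').$$
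In particular $\rHom(\cB_{[1,r-1]},R_i)=0$. Moreover
$\Ext^\bullet(R_i(1),R_j)=\Ext^\bullet(R_{i+1},R_j)$. Since $e\ge2$ we deduce, as in
\cite[Theorem 2.6]{bks}, that
$$\rHom(R_i,R_i)=\cO_\PP,\qquad\rHom(R_i,R_{i+1})=\cO_\PP(-1)[1],$$
and that $\rHom(R_i,R_j)=0$ unless $j\equiv i$ or $i+1$ modulo $e$.

So $P$ is obtained from $R_e$ by relative left mutations through $R_{e-1},\ldots,R_1$. By
descending induction, the mutation through $R_i$ adds the single graded piece
$$R_i\otimes\cO_\PP(i-e)[2e-2i].$$
Indeed, among the pieces of indices $i+1,\ldots,e$, only the first receives morphisms
from $R_i$. Finally $\cE=\rHom(R_e,P)$, and only two pieces contribute. The piece $R_e$
gives the unit. The piece of index one, in which $R_1\simeq R_{e+1}[-a]$, gives
$\cO_\PP(-e)[2e-1-a]$. \qed

\subsection{A generation lemma}

The natural transformation $\beta$ in the next proof is familiar from computations of Serre
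functors \cite{kcy,kpe}. The use of Hochschild homology is inspired by Kuznetsov's
bounds on Calabi-Yau subcategories \cite{kcy}.

\begin{lemm}\label{tech}
For every $h\in U$, the category $\cC_h$ is generated by $P_h=P|_{H_h}$.
\end{lemm}

\proof Let $\cT_h\subset\Perf(H_h)$ be generated by the restriction of $\cB^+_{[1,r-1]}$.
By periodicity it is also generated by $\cB_{[1,r-1]}$ and $R_1,\ldots,R_e$. The projection to
$\cC_h$ sends $R_e$ to $P_h$ and kills the other generators. So it suffices to prove that
$\cT_h=\Perf(H_h)$. This property of $h$ is $G$-invariant. By Lemma \ref{orbits}, we only
have to check it for one smooth and one nodal hyperplane section.

Let $\ell\subset\PP$ be a general line. Then $M=\cH_\ell$ is the blow-up of $\Sigma$ along a
smooth linear section $Z$ of codimension two. It is a divisor of bidegree $(1,1)$ in
$\Sigma\times\ell$, and $\omega_M=\cO(1-r,-1)$. For $E\in D^b(M)$ there is a triangle
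\begin{equation}\label{beta}
\iota^*\iota_*E\lra E\stackrel{\beta}{\lra}E(-1,-1)[2],
\end{equation}
induced by a triangle of Fourier-Mukai kernels on $M\times M$ \cite[\S 11.1]{huy}. We
iterate the morphism of kernels $r-1$ times, and multiply by a section
$\sigma\in H^0(\ell,\cO(r-2))$. With $\Delta$ the diagonal, we obtain a class
$$\sigma\beta^{r-1}\in\Ext^{2r-2}(\Delta_*\cO_M,\Delta_*\omega_M)\simeq
\bigoplus_{q-p=k}H^q(M,\Omega^p_M),$$
by the Hochschild-Kostant-Rosenberg isomorphism. Here $k=2r-2-\dim\Sigma$ equals
$6,3,2,1$ in the four cases.

Since $k\ne0$ and all classes on $\Sigma$ are of type $(p,p)$, the right hand side comes
from the vanishing cohomology of $Z$. By (\ref{class}) and Hodge symmetry, its dimension is
at most $d/2$. So the sections $\sigma$ with $\sigma\beta^{r-1}=0$ form a subspace of codimension
at most $d/2$. On the other hand, vanishing at the $d$ points of $\ell\cap\Sigma^\vee$
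imposes $d$ independent conditions on $\sigma$, because $d\le r-1$. We can thus choose $\sigma$
with $\sigma\beta^{r-1}=0$ which is non-zero at some point of $\ell\cap\Sigma^\vee$. It is also
non-zero at a general point of $\ell$.

Let $h\in\ell$ satisfy $\sigma(h)\ne0$, and let $E\in\cC_\ell\otimes\cO(r-1,0)$. Then
$\iota_*E\in\cB^+(r-1)\boxtimes D^b(\ell)$. By (\ref{beta}), the cone of $\beta^{r-1}$ on $E$ is an
iterated extension of shifts of the objects $\iota^*\iota_*E(-j,-j)$, for $0\le j\le r-2$. Its
restriction to $H_h$ therefore lies in $\cT_h$. But $\beta^{r-1}$ restricts to zero on $H_h$,
since $\sigma$ is invertible there. Hence $E|_{H_h}[1]$ is a direct summand of the restricted
cone, and $E|_{H_h}\in\cT_h$.

By Serre duality, $D^b(M)$ is generated by
$\cC_\ell\otimes\omega_M^{-1}=\cC_\ell\otimes\cO(r-1,0)$ and the other components of
(\ref{defC}). So $\cT_h$ contains the restriction of every object of $D^b(M)$. In
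particular it contains all the $\cO(t)$, and these generate $\Perf(H_h)$. \qed

\subsection{Relation with projective duality}

\begin{theo}\label{hpd}
There is a fully faithful $\PP$-linear functor $\Phi:\Perf(Y)\ra\cC$ with $\Phi(\cO_Y)=P$,
which makes $\cC$ a categorical resolution of $Y$. For any smooth locally closed
$T\subset U$ transverse to $\Sigma^\vee$, it induces an equivalence $D^b(Y_T)\simeq\cC_T$.
\end{theo}

\proof We use Lemma \ref{end}. If $\dim\Sigma$ is even, $\cE$ is the cone of a map
$f:\cO_\PP(-e)\ra\cO_\PP$. If $\dim\Sigma$ is odd, $\cE$ is a locally free algebra of rank
two. It is then commutative, the trace splits it as $\cO_\PP\oplus\cO_\PP(-e)$, and the
product is given by a map $f:\cO_\PP(-2e)\ra\cO_\PP$. In both cases $f$ is a form of degree $d$,
possibly zero.

Suppose that $f(h)=0$ for some $h\notin\Sigma^\vee$. Then the dg-algebra $A$ of endomorphisms of
$P_h$ has cohomology $\CC[\epsilon]/\epsilon^2$, with $\epsilon$ of degree $-1$ or $0$. It is
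formal for degree reasons. It is not homologically smooth, since $\Ext_A^\bullet(\CC,\CC)$
has infinite dimension. But $\Perf(A)\simeq\cC_h$ by Lemma \ref{tech}. This is an admissible
subcategory of the derived category of the smooth projective variety $H_h$, hence it is
homologically smooth \cite{ls}, a contradiction.

So $f$ vanishes only on $\Sigma^\vee$, which is irreducible of degree $d$. Therefore $f$ is an
equation of $\Sigma^\vee$, and $\cE$ is the sheaf of algebras $\cO_Y$, placed in degree zero. The functor
$\Phi(N)=N\otimes_\cE P$ is then fully faithful on $\Perf(Y)$. It has the right adjoint
$\rHom(P,-)$, with values in $D^b(Y)$. As $\cH$ is smooth and $\cC$ is admissible in $D^b(\cH)$,
this is a categorical resolution.

The construction commutes with the base change to $T$, and $Y_T$ is smooth. So $D^b(Y_T)$ is
a right admissible subcategory of $\cC_T$. An object $E$ of its right orthogonal satisfies
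$\rHom(P,E)=0$. Hence $\Ext^\bullet(P_h,E_h)=0$ for every closed point $h\in T$. By Lemma
\ref{tech} all the $E_h$ vanish, and so does $E$. \qed

\section{Linear sections}

We now prove Theorem \ref{main}. By Lemma \ref{orbits}, Theorem \ref{hpd} applies to
$T=\PP L$ and gives $\cC_{\PP L}\simeq D^b(X^*)$.

\subsection{Derived categories}

We recall the main theorem of homological projective duality. It is due to Kuznetsov
\cite{khpd}; for an abstract dual category see \cite[\S\S 7, 8]{perry}. Let
$\mathfrak{a}_i=\cB_i\cap\cB_{i+1}^\perp$, and let $\cC^j\subset\cC_{\PP L}$ be generated by the
restrictions of the $\gamma(\mathfrak{a}_i(i+1))$ for $i<j$. Then
\begin{align*}
D^b(X)&=\langle\cK,\cB_s(1),\ldots,\cB_{r-1}(r-s)\rangle,\\
\cC_{\PP L}&=\langle\cC^1\otimes\cO_\PP(1-s),\ldots,\cC^{s-1}\otimes\cO_\PP(-1),\cK'\rangle,
\end{align*}
and $\cK$ is equivalent to $\cK'$.

Here $e\le s<r$. So $\cB_s=\cdots=\cB_{r-1}=\cB$, and the only non-zero $\mathfrak{a}_i$
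involved is $\mathfrak{a}_{e-1}=\langle R\rangle$. Thus $\cC^j=0$ for $j<e$, while for $e\le j<s$ the
category $\cC^j$ is generated by $P$, that is, by $\cO_{X^*}$. Therefore $\cK'$ is the left
orthogonal of $\cO(e-s),\ldots,\cO(-1)$ in $D^b(X^*)$. By Serre duality this is $\cA_{X^*}$.
Assertion (1) follows, with $\cA_X=\cK$.

\subsection{Hodge structures}

We pass through topological K-theory, following \cite{at,perry2}. A Fourier-Mukai kernel
between projective manifolds acts on $K^1_{top}$, compatibly with its action on odd rational
cohomology through the Mukai vector. The latter action preserves the difference $p-q$ of the
Hodge degrees. It preserves the Mukai pairing if the functor is fully faithful. Finally $K^1_{top}$ is
additive in semiorthogonal decompositions, and exceptional objects contribute zero.

The variety $\cH_{\PP L}$ is smooth because $X$ is. By \cite[Proposition 2.10]{orlov}, its derived
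category decomposes into $s-1$ copies of $D^b(\Sigma)$ and one copy of $D^b(X)$, embedded by the kernel
$\cO_{X\times\PP L}$. By (\ref{defC}), it also decomposes into $D^b(X^*)$ and exceptional
objects. Hence
\begin{equation}\label{ktop}
K^1_{top}(X)\simeq K^1_{top}(\cH_{\PP L})\simeq K^1_{top}(X^*).
\end{equation}

By the Lefschetz theorem, the integral cohomology of $X$ and $X^*$ is torsion free, and its odd part
sits in middle degree. So the Atiyah-Hirzebruch spectral sequence degenerates, and the Mukai
vector identifies $K^1_{top}$ with the middle integral cohomology. On this group the Mukai pairing is the
intersection form, up to a unit. So (\ref{ktop}) is an isomorphism of integral Hodge structures
up to a Tate twist, and respects the intersection forms up to sign. Both kernels are defined in families
over the open set $S\subset G(s,V^\vee)$ of smooth sections, so the isomorphism is flat. This
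proves (2).

For (3), recall that $T\Sigma(-j)$ is acyclic for $0<j<r$, by \cite[Lemma 5.1]{im} and Serre
duality. Let $\mathfrak{g}$ be the Lie algebra of $G$. As in \cite[\S 4.4]{im}, the Koszul complex and
the normal sequence give, for any smooth section,
\begin{equation}\label{h1}
H^1(X,TX)=\Hom(L,V^\vee)/(\mathfrak{g}+\mathfrak{gl}(L)).
\end{equation}
Hence a suitable smooth germ $B\subset S$ through $L$ is a Kuranishi space for $X$. By (2), the
contraction map of $X$ is the composition
\begin{equation}\label{ks}
H^1(X,TX)=T_LB\lra H^1(X^*,TX^*)\stackrel{\sim}{\lra}H^{d+1,d}(X)
\end{equation}
of the Kodaira-Spencer map and the contraction map of $X^*$. If $X$ is of Calabi-Yau type,
$B$ is thus also a Kuranishi space for $X^*$. The gauged base, the fibration in intermediate Jacobians
and its symplectic form are all constructed in \cite[Theorem 2.2]{im} from the integral variation of
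Hodge structures over $B$. They are therefore the same for $X$ and $X^*$. \qed

\section{Deformations}

\subsection{Special linear sections}

The general section is known to be of Calabi-Yau type in the first three families, by
(\ref{ks}) and \cite{im-cub,abuaf,beau}. The next statement shows that this property can be lost in a
smooth family of Fano manifolds, as was suspected in \cite[\S 2]{im}.

\begin{prop}\label{jump}
Each of the four families contains smooth sections which are not of Calabi-Yau type.
\end{prop}

\proof Let $\cL$ be the tautological bundle on $G(s,V^\vee)$. The differential of the equation
of $\Sigma^\vee$ defines a complex
\begin{equation}\label{cplx}
0\lra\mathfrak{g}\otimes\cO\lra\cL^\vee\otimes V^\vee\lra Sym^d\cL^\vee\lra0,
\end{equation}
whose ranks have alternating sum zero. Suppose that $X$ is of Calabi-Yau type. We have
$H^1(X^*,TX^*)=Sym^dL^\vee/\mathfrak{gl}(L)$, so (\ref{ks}) shows that the second map is onto at $L$.
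Moreover (\ref{h1}) has dimension $m=s\dim V-s^2-\dim\mathfrak{g}$, so the first map is injective.
Hence (\ref{cplx}) is exact at $L$.

The complement $D$ of $S$ is irreducible, being the image of a Grassmann bundle over the conormal variety
$I$. A general line in $G(s,V^\vee)$ is a Lefschetz pencil on a section of $\Sigma$ of codimension $s-1$.
By (\ref{class}), $D$ is a hypersurface of degree at least $2b_{2d+1}(X)=4m+4\ge340$.

If (\ref{cplx}) were exact on $S$, its determinant line bundle would be a power of $\cO(D)$. But this line bundle
has degree $\binom{s+d-1}{s}-\dim V$, which equals $28,52,81,266$ in the four cases. \qed

\subsection{An obstructed example}

The following construction couples the moduli of a quintic threefold with the ruler constructions of von
Staudt, in the spirit of Mn\"ev's theorem and of \cite{vakil}.

\begin{theo}\label{obs}
There is a rational projective manifold of Calabi-Yau type whose Kuranishi space is the germ of
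$\{t_1t_2=0\}\subset\CC^{101}$ at the origin. The intermediate Jacobians over its gauged Kuranishi space do not
form an integrable system.
\end{theo}

\proof To five general lines $\ell_1,\ldots,\ell_5$ in $\PP^4$ we attach the plane
$\Pi=\langle\ell_1,\ell_2\rangle\cap\langle\ell_3,\ell_4\rangle$, and five of its points:
$$p_i=\ell_i\cap\langle\ell_3,\ell_4\rangle\quad(i=1,2),\qquad
p_i=\ell_i\cap\langle\ell_1,\ell_2\rangle\quad(i=3,4),$$
$$p_5=\Pi\cap\langle\ell_1,\ell_5\rangle\cap\langle\ell_2,\ell_5\rangle.$$
Any five general points of a plane arise in this way, from suitable lines through them. So the affine
coordinates $x,y$ of $p_5$ in the frame $p_1,\ldots,p_4$ are independent $PGL_5$-invariant rational functions
on $G(2,5)^5$, defined over $\QQ$.

Five disjoint lines impose independent conditions on quintics: the product of the ideals of four of them
restricts onto all quintic forms on the fifth. So the quintics containing five disjoint lines form a projective bundle
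over an open subset of $G(2,5)^5$. In this bundle, consider the open set where the quintic $Y_5$ is smooth and
the lines have normal bundle $\cO(-1)^{\oplus2}$. It is non-empty \cite{katz}, and \'etale over the space of quintics. Choose
a point of it above a general rational point of $G(2,5)^5$. Then $x,y$ take rational values $x_0,y_0$, and
$t_1=x-x_0$, $t_2=y-y_0$ are part of a coordinate system on the Kuranishi space of $Y_5$.

Let $g\in\ZZ[x,y]$ be a non-zero constant multiple of $t_1t_2$. The point $(g(x,y),0)$ of $\Pi$ is obtained from
$p_1,\ldots,p_5$ by repeatedly joining two distinct points or intersecting two distinct lines. Indeed, the lines of
slope $\mp1$ through $(u,v)$ meet the first axis at $(u\pm v,0)$, and the line through $(0,0)$ and $(1,u)$ meets the
vertical through $(v,0)$ at $(v,uv)$. These steps are non-degenerate for all $u,v$.

Let $A_0=Y_5$, and let $A_1,\ldots,A_k$ be the five lines followed by all the linear spaces constructed so far, with
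repetitions allowed. We mark the following inclusions: the five inclusions $\ell_i\subset Y_5$; those defining each
new space as a span or an intersection; and that of the point $(g,0)$ in the second axis. Over an Artinian base,
a deformation of $Y_5$ determines unique deformations of the other $A_i$ preserving all the marked inclusions but the last.
The last one is preserved exactly when $t_1t_2=0$.

Now choose a projective space $T$ of large odd dimension. Attach a coordinate point of $T$ to each marked inclusion,
using one point for the five inclusions $\ell_i\subset Y_5$ and distinct points otherwise. Let $\Lambda_i\subset T$ be spanned
by the points attached to the inclusions involving $A_i$; note that $\Lambda_0$ is a point. In $\PP^4\times T$ consider
the subvarieties $Z_i=A_i\times\Lambda_i$. Two of them meet only when there is a marked inclusion $A_i\subset A_j$, with
point $t$, and then their scheme-theoretic intersection is $A_i\times\{t\}$. Let $C$ be the disjoint union of these
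intersections. After blowing up $C$, the strict transforms $\tilde Z_i$ are smooth and disjoint. Let $W$ be obtained by
blowing them up.

The deformations of a blow-up along a smooth center of codimension at least two are those of the pair. Moreover the
normal bundle of $\tilde Z_i$ has derived direct image $N_{Z_i}\otimes I_{C\cap Z_i}$. So the deformations of $\tilde Z_i$ are
those of $Z_i$ which contain the relevant components of the deformed $C$: taking strict transforms is bijective on tangent
and obstruction spaces. By the K\"unneth formula, the $Z_i$ and the components of $C$ deform only as products. Finally the
configuration of the points $t$ and the spaces $\Lambda_i$ is rigid in $T$. So deforming $W$ amounts to deforming the $A_i$
with their marked inclusions, up to $PGL_5$. The Kuranishi space of $W$ is therefore the subspace $t_1t_2=0$ of that of $Y_5$.
In particular $H^1(W,TW)=H^1(Y_5,TY_5)$.

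The only center with odd cohomology is $\tilde Z_0$, the blow-up of $Y_5$ along five lines. So the middle cohomology of $W$ is
a Tate twist of $H^3(Y_5)$, compatibly with deformations. Conditions (1) and (2) for $W$ follow from those for $Y_5$, and (3)
holds because $W$ is rational. Finally $J(W)$ has dimension $102$, while the gauged Kuranishi space has dimension $101$, so
the fibration cannot be Lagrangian. \qed

\section{Appendix: Proof of Proposition \ref{lef} for $\SS_{14}$}

Let $\cU$ be the tautological bundle of rank seven on $\Sigma=\SS_{14}$. We have $\det\cU^\vee=\cO(2)$ and
\begin{equation}\label{taut}
0\lra\cU\lra\CC^{14}\otimes\cO\lra\cU^\vee\lra0.
\end{equation}
Let $\cB$ be generated by the $S_\lambda\cU^\vee$ with $\lambda\subset(2,1)$. Let $\cB^+$ be generated by $\cB$ and
$Q=S_{2,2}\cU^\vee$. The Schur complex of (\ref{taut}) resolves $S_\lambda\cU^\vee$ by sums of bundles
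$S_{\mu'}\cU$, where $\mu\subset\lambda$ and $\mu'$ is the transpose. Its last term is $S_{\lambda'}\cU$, in degree
$-|\lambda|$. In particular $\cB$ and $\cB^+$ are stable under duality, and $Q\simeq Q^\vee[4]$ modulo $\cB$.

Let $\rho=(6,5,4,3,2,1,0)$. By Bott's theorem, $S_\nu\cU^\vee(-t)$ is acyclic exactly when two entries of $\nu+\rho$
have sum $t$. Otherwise its cohomology sits in one degree, the number of pairs of entries with sum smaller than $t$. It is
one-dimensional if the entries, decreased by $t/2$, have absolute values $0,\ldots,6$.

\medskip\noindent{\it First step: semiorthogonality}.
Let $\lambda,\mu\subset(2,2)$ and $1\le t\le11$. For a component of $S_\lambda\cU^\vee\otimes S_\mu\cU$ we have
$$\nu+\rho=(6+\alpha_1,\,5+\alpha_2,\,4,\,3,\,2,\,1-\delta_2,\,-\delta_1),\qquad\alpha\subset\lambda,\quad\delta\subset\mu.$$
The middle entries give the sums $5,6,7$. The first two entries are distinct elements of $\{5,6,7,8\}$, so the sums $9,10,11$
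always occur. The sum $8$ occurs unless $\alpha=\delta=(2,2)$. The symmetry $u\mapsto6-u$ on the entries treats $t\le4$ in the same way.
Hence
\begin{equation}\label{van}
\Ext^\bullet(S_\mu\cU^\vee(t),S_\lambda\cU^\vee)=0\quad\text{unless $\lambda=\mu=(2,2)$ and $t\in\{4,8\}$}.
\end{equation}
For $t=4$ the remaining component occurs once and leads to $(6,5,2,1,0,-3,-4)$. Thus
$\Ext^\bullet(Q(4),Q)=\CC[-7]$.

\medskip\noindent{\it Second step: an exceptional collection in $\cB$}.
The bundles below are of the kind introduced by Kuznetsov and Polishchuk \cite{kpo}. Let $\mu_1,\ldots,\mu_5$ be
$\emptyset,(1),(2),(1,1),(2,1)$. By Bott's theorem, the components $S_\nu\cU$ of the products
$S_{\mu_i}\cU\otimes S_{\mu_j}\cU$ are acyclic, except for
$$\nu=\emptyset,\ (1,1),\ (2,1,1),\ (3,1,1,1),\ (2,2,2),$$
which have cohomology $\CC$ in degree $|\nu|/2$. With (\ref{taut}), this shows that $\cU$ is exceptional and that
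$\Ext^\bullet(\cO,\wedge^2\cU)=\Ext^\bullet(\cU,S_{2,1}\cU)=\CC[-1]$. Let $E_1=\cO$, $E_2=\cU$, $E_4=S^2\cU$, and consider the
non-split extensions
$$0\ra\wedge^2\cU\ra E_3\ra\cO\ra0,\qquad0\ra S_{2,1}\cU\ra E_5\ra\cU\ra0.$$
Then $\Ext^\bullet(S_{\mu_j}\cU^\vee,E_k)=0$ for $j<k$. For $(j,k)=(1,3)$ and $(2,5)$ this holds because the extensions do not split,
and otherwise by the list above. Modulo the $S_{\mu_j}\cU^\vee$ with $j<k$, we have $E_k[|\mu_k|]\simeq S_{\mu_k}\cU^\vee$. Hence
$$\Ext^i(E_k,E_k)=H^{i+|\mu_k|}(S_{\mu_k}\cU\otimes E_k).$$
For $k\le4$ the list shows that $E_k$ is exceptional. For $k=5$ it gives an exact sequence
$$0\ra\Ext^{-1}(E_5,E_5)\ra\CC\ra\CC^2\ra\Hom(E_5,E_5)\ra0$$
and no other group. The first term vanishes since $E_5$ is a bundle. So $(E_5,\ldots,E_1)$ is an exceptional collection generating $\cB$.

\medskip\noindent{\it Third step: products of two wedge powers}.
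Put $x_i=\wedge^i\cU^\vee$ for $0\le i\le7$, so that $x_i^\vee=x_{7-i}(-2)$. We write tensor products as monomials. Let $\cY_k$ be
generated by the monomials of degree $k$; note that $\cY_k^\vee=\cY_k(-2k)$. We use two kinds of filtered bundles.
\begin{itemize}
\item[(S)] The two half-spin representations, tensored by $\cO(1)$, have graded pieces $x_0,x_2,x_4,x_6$ and $x_1,x_3,x_5,x_7$.
\item[(W$_k$)] By (\ref{taut}), $\wedge^{7-k}\CC^{14}\otimes\cO(2)$ has graded pieces $x_ix_{i+k}$, for $0\le i\le7-k$.
\end{itemize}
Suppose that a filtered bundle vanishes in a Verdier quotient. If all its graded pieces but one vanish, so does the last. If all but two vanish,
these two are isomorphic up to a shift, which we denote by $\sim$.

We have $x_0,x_1,x_2\in\cB$, and dually $x_5,x_6,x_7\in\cB(2)$. By (S) we get $\cY_1\subset\cB_{[0,2]}$.

Next, $x_1x_0$, $x_1^2$ and $x_1x_2=S_{2,1}\cU^\vee\oplus x_3$ lie in $\cB_{[0,2]}$. Dually $x_6x_j\in\cB_{[2,4]}$ for $j=5,6,7$. Since
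$\cU=x_6(-2)$, tensoring (\ref{taut}) by $x_j$ gives $x_1x_j\in\cB_{[0,2]}$ for these $j$. Tensoring (S) by $x_1$ gives it for $j=3,4$.
So for all $j$ we have $x_1x_j\in\cB_{[0,2]}$, and dually $x_6x_j\in\cB_{[2,4]}$.

Now work modulo $\cB_{[0,4]}$. The quadratic monomials involving $x_0,x_1,x_6$ or $x_7$ vanish. By (S) we have $x_2x_j\sim x_4x_j$ and
$x_3x_j\sim x_5x_j$. By (W$_3$) we have $x_2x_5=0$, and by (W$_2$) we have $x_2x_4\sim x_3x_5$. So each quadratic monomial is either zero, or
a shift of $x_2^2\sim x_5^2$. But $x_2^2=Q\oplus x_1x_3$, and dually $x_5^2=Q^\vee(4)\oplus x_4x_6$. We conclude that
\begin{equation}\label{quad}
Q(4)\sim Q\ \text{ modulo }\cB_{[0,4]},\qquad\cY_2\subset\cB^+_{[0,4]}.
\end{equation}

\medskip\noindent{\it Fourth step: products of three wedge powers}.
We claim that
\begin{equation}\label{cub}
\cY_3\subset\cB^+_{[-4,6]},\qquad\text{and dually}\qquad\cY_3\subset\cB^+_{[0,10]}.
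\end{equation}
We work modulo $\cB^+_{[-4,6]}$, and write $[ijk]$ for $x_ix_jx_k$. By (\ref{quad}), $\cY_2(t)$ vanishes for $-4\le t\le2$. So the monomials
involving $x_0$ or $x_7$ vanish. So does $S_\lambda\cU^\vee$ if $\lambda$ has at most two columns. The same holds if $\lambda$ has at most two rows,
since the Schur complex then places it in $\cY_2(-4)$. Call such diagrams {\it thin}.

By (S), in each of the triples $([1jk],[3jk],[5jk])$ and $([2jk],[4jk],[6jk])$, two terms cannot vanish without the third. In particular, if
$[ijk]=0$ for $k=1,2,5,6$, then this holds for all $k$. Tensoring (W$_5$), \dots, (W$_2$) by $x_j$, we get $[16j]=0$ and $[15j]\sim[26j]$,
together with two zero objects whose graded pieces are
$$(\mathrm{A}_j)\quad[14j],[25j],[36j],\qquad\qquad(\mathrm{B}_j)\quad[13j],[24j],[35j],[46j].$$
We now eliminate the monomials in turn.
\begin{enumerate}
\item All components of $[111]$ and $[112]$ are thin, and $[115]\sim[126]=0$. So $[11k]=0$ for all $k$.
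\item The only component of $[122]$ which is not thin is $(3,1,1)$, and it occurs in $[113]$. By (A$_1$), $[125]=0$. So $[12k]=0$ for all $k$.
\item By (B$_1$), $[135]=0$, hence $[155]=0$ by (S). So $[1jk]=0$ for all $j,k$. It follows that $[26k]=0$ for all $k$.
\item The components of $[222]$ which are not thin are $(3,2,1)$ and $(3,1,1,1)$, and they occur in $[123]$. By (A$_2$), $[225]=0$. So $[22k]=0$ for all $k$.
\item By (B$_2$), $[235]=0$, hence $[255]=0$ by (S). So $[2jk]=0$ for all $j,k$.
\item Now (S) gives $[3jk]\sim[5jk]$ and $[4jk]\sim[6jk]$. Then (A$_j$) gives $[56j]=0$, and (B$_j$) gives $[55j]\sim[66j]$. Hence $[555]\sim[566]=0$ and
$[666]\sim[556]=0$.
\end{enumerate}
This proves (\ref{cub}).

\medskip\noindent{\it Last step: periodicity and fullness}.
Let $R$ be the left mutation of $Q$ through $\cB$. By (\ref{van}) it lies in $\cB_{[0,11]}^\perp$, and by (\ref{quad}) it is a shift of $Q(4)$ modulo
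$\cB_{[0,4]}$. So $\Ext^\bullet(R,R)$ is a shift of
$$\Ext^\bullet(Q(4),R)=\Ext^\bullet(Q(4),Q)=\CC[-7],$$
and $R$ is exceptional. Moreover $\tau^4R$ is a shift of $R$, since both lie in $\cB_{[0,11]}^\perp$ and they agree up to a shift modulo $\cB_{[0,4]}$.

By (\ref{van}), the right hand side of (\ref{dec}) is semiorthogonal, hence an admissible subcategory $\cD$. By (\ref{quad}) it equals
$\cB^+_{[0,11]}$, and contains $\cY_2(t)$ for $0\le t\le7$. By (\ref{cub}) it contains $\cY_3(t)$ for $t=0,1,4,5$. So it contains $\cY_2\otimes\cU^\vee(t)$ for
these values of $t$, and $\cY_2\otimes\cU(t)$ for $t=2,3,6,7$. With (\ref{taut}) we get
\begin{equation}\label{test}
\cY_2(t)\subset\cD,\qquad\cY_2\otimes\cU^\vee(t)\subset\cD\qquad(0\le t\le7).
\end{equation}

We finish by restricting to smaller spinor varieties, as in \cite{kiso,bfs}. For a non-zero isotropic vector $v$, the maximal isotropic spaces containing $v$ form a
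subvariety $Z_v\simeq\SS_{12}$ of codimension six. Choose an isotropic $w$ not orthogonal to $v$. Then $v+w$ is a nowhere vanishing section of $\cU^\vee$. The
quotient has rank six, and its section $v$ has zero scheme $Z_v\sqcup Z_w$. The Koszul complex shows that $\cO_{Z_v}\in\cY_1^\vee$. On $Z_v$, the tautological bundle is
$\cU/\cO$, so its wedge powers lie in the category generated by the restriction of $\cY_1^\vee$. Repeating the argument, we find that $\cO_Z\in\cY_2^\vee$ whenever
$Z\simeq\SS_{10}$ is the variety of spaces containing a given isotropic plane.

Let $E\in\cD^\perp$. By (\ref{test}), $E|_Z$ is right orthogonal to $\cO(t)$ and $\cU^\vee(t)|_Z$ for $0\le t\le7$. These bundles generate $D^b(\SS_{10})$
\cite[\S 6.2]{khyp}, so $E|_Z=0$. The varieties $Z$ cover $\Sigma$, hence $E=0$ and $\cD=D^b(\Sigma)$. \qed

\begin{thebibliography}{99}
\bibitem{abuaf} R. Abuaf, {\it On quartic double fivefolds and the matrix factorizations of exceptional quaternionic representations}, arXiv:1709.05217.
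\bibitem{am} R. Abuaf, L. Manivel, {\it Gradings of Lie algebras, magical spin geometries and matrix factorizations}, arXiv:1901.07252.
\bibitem{at} N. Addington, R. Thomas, {\it Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).
\bibitem{beau} A. Beauville, {\it Determinantal hypersurfaces}, with an appendix by F.-O. Schreyer, Michigan Math. J. 48 (2000).
\bibitem{bks} P. Belmans, A. Kuznetsov, M. Smirnov, {\it Derived categories of the Cayley plane and the coadjoint Grassmannian of type F}, arXiv:2005.01989.
\bibitem{bfs} V. Benedetti, D. Faenzi, M. Smirnov, {\it Derived category of the spinor 15-fold}, arXiv:2310.01090.
\bibitem{cmkmps} J. A. Cruz Morales, A. Mellit, N. Perrin, M. Smirnov, {\it On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities, and Lefschetz exceptional collections}, with an appendix by A. Kuznetsov, Ann. Inst. Fourier 69 (2019).
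\bibitem{fm} D. Faenzi, L. Manivel, {\it On the derived category of the Cayley plane II}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{gkz} I. Gelfand, M. Kapranov, A. Zelevinsky, {\it Discriminants, resultants and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{huy} D. Huybrechts, {\it Fourier-Mukai transforms in algebraic geometry}, Oxford University Press, 2006.
\bibitem{im} A. Iliev, L. Manivel, {\it Fano manifolds of Calabi-Yau type}, arXiv:1102.3623.
\bibitem{im-cub} A. Iliev, L. Manivel, {\it On cubic hypersurfaces of dimension seven and eight}, arXiv:1102.3618.
\bibitem{katz} S. Katz, {\it On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986).
\bibitem{khyp} A. Kuznetsov, {\it Hyperplane sections and derived categories}, Izv. Math. 70 (2006).
\bibitem{khpd} A. Kuznetsov, {\it Homological projective duality}, Publ. Math. IH\'ES 105 (2007).
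\bibitem{kiso} A. Kuznetsov, {\it Exceptional collections for Grassmannians of isotropic lines}, Proc. London Math. Soc. 97 (2008).
\bibitem{kcy} A. Kuznetsov, {\it Calabi-Yau and fractional Calabi-Yau categories}, J. Reine Angew. Math. 753 (2019).
\bibitem{kpe} A. Kuznetsov, A. Perry, {\it Serre functors and dimensions of residual categories}, arXiv:2109.02026.
\bibitem{kpo} A. Kuznetsov, A. Polishchuk, {\it Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. 18 (2016).
\bibitem{ks} A. Kuznetsov, M. Smirnov, {\it On residual categories for Grassmannians}, arXiv:1802.08097.
\bibitem{ls} V. Lunts, O. Schn\"urer, {\it Smoothness of equivariant derived categories}, Proc. London Math. Soc. 108 (2014).
\bibitem{orlov} D. Orlov, {\it Triangulated categories of singularities and equivalences between Landau-Ginzburg models}, Sb. Math. 197 (2006).
\bibitem{perry} A. Perry, {\it Noncommutative homological projective duality}, Adv. Math. 350 (2019).
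\bibitem{perry2} A. Perry, {\it The integral Hodge conjecture for two-dimensional Calabi-Yau categories}, Compositio Math. 158 (2022).
\bibitem{rs} J. Rennemo, E. Segal, {\it Hori-mological projective duality}, arXiv:1609.04045.
\bibitem{st} E. Segal, R. Thomas, {\it Quintic threefolds and Fano elevenfolds}, arXiv:1410.6829.
\bibitem{vakil} R. Vakil, {\it Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\end{thebibliography}

\end{document}
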